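\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{result}[thm]{Result}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title[Rotations and the $\dbar$-equation on the Hartogs triangle]{Rotations and Sobolev estimates for the $\overline{\partial}$-equation on the Hartogs Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the weighted Sobolev estimate of Chakrabarti and Shaw for the canonical solution of the $\dbar$-equation on $\{\abs{w_1}<\abs{w_2}<1\}$. The estimate is deduced from H\"ormander's $L^2$-estimate by rotating the coordinates. The argument loses no derivatives, and it halves the loss in the weight.
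\end{abstract}
\maketitle

\section{Introduction}
The {\em Hartogs triangle} $\h=\{w\in\cx^2\mid \abs{w_1}<\abs{w_2}<1\}$ is bounded and pseudoconvex, so the $\dbar$-equation can be solved on it in $L^2$. Derivatives of the solution are harder to control, because of the singular boundary point at the origin. Although H\"older estimates of each finite order are available \cite{cc,mm}, data smooth on $\overline{\h}$ need not admit any solution smooth on $\overline{\h}$ \cite{cc}. Chakrabarti and Shaw \cite{cs} measured this failure by estimating the canonical solution in Sobolev spaces weighted by powers of $\abs{w_2}$. This note gives an elementary proof of their theorem, in a stronger form.

The proof in \cite{cs} moves the problem to the product $\D\times\D^*$ of the disc and the punctured disc. It extends the tensor product formula of \cite{csprod} to this product, and then applies Sobolev regularity results on each factor. The product model also underlies later work. With it, L.~Chen \cite{chen} proved that the Bergman projection maps $W^{k,p}(\h)$ into $W^{k,p}$ with weight $\abs{w_2}^{kp}$ for $\frac43<p<4$. Pan and Zhang \cite{pz} obtained the same mapping property for an integral solution operator when $k\geq1$ and $p>2$, and unweighted estimates for other solution operators when $p>4$. For related estimates on products, quotient domains and rational Hartogs triangles, see \cite{zhang,yz,kn}.

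We work on $\h$ itself, with two observations. First, a rotation of a canonical solution is again a canonical solution. The $L^2$-estimate therefore bounds the angular derivatives of the solution $u$, and the equation converts these into bounds for $w_1^aw_2^b\,\partial^{a+b}u/\partial w_1^a\partial w_2^b$. Second, the $L^2$-estimate allows division by $w_1/w_2$, which changes the factor $w_1^a$ into $w_2^a$. No kernels, tensor products, density theorems or boundary regularity results are needed, even in one variable.

The use of symmetry to prove regularity is an old idea for smoothly bounded domains: see Barrett \cite{barrett}, Boas \cite{boas}, Straube \cite{straube}, and Boas, S.-C.~Chen and Straube \cite{bcs}. The closest precedent on $\h$ is \cite{chen}, where, following \cite{straube}, derivatives of the explicit Bergman kernel in the variable of $\D^*$ are traded for angular derivatives. We make the same trade, in both variables and for the solution itself, and justify it by the standard method of difference quotients.

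\section{The weighted estimates}
Write $\partial_j=\partial/\partial w_j$ and $\dbar_j=\partial/\partial\overline{w}_j$, and let $D^\alpha=\partial_1^{\alpha_1}\dbar_1^{\alpha_2}\partial_2^{\alpha_3}\dbar_2^{\alpha_4}$. All derivatives are taken in the sense of distributions on $\h$. As in \cite{cs}, put $\Phi(w)=-2\log\abs{w_2}$. For a real number $\ell$ and an integer $k\geq0$, the space $W^k(\h,\ell\Phi)$ consists of the functions $f$ with
\[
\norm{f}^2_{W^k(\h,\ell\Phi)}=\sum_{\abs{\alpha}\leq k}\int_\h\abs{D^\alpha f}^2\abs{w_2}^{2\ell}\,dV<\infty .
\]
For $k=0$ it is denoted by $L^2(\h,\ell\Phi)$. A subscript $0,1$ indicates the corresponding space of forms $g=g_1d\overline{w}_1+g_2d\overline{w}_2$, in which the squared norms of $g_1$ and $g_2$ are added. If $g\in L^2_{0,1}(\h,\ell\Phi)$ is $\dbar$-closed, the {\em canonical solution} $u_\ell$ is the solution of $\dbar u=g$ of least norm in $L^2(\h,\ell\Phi)$. Its existence is recalled in Section~\ref{sec-l2}.

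\begin{thm}\label{thm-main}
Let $k\geq0$ be an integer. There is a constant $C$, depending only on $k$, such that for every real $\ell$ and every $\dbar$-closed $g\in W^k_{0,1}(\h,\ell\Phi)$, the canonical solution $u_\ell$ belongs to $W^k(\h,(\ell+k)\Phi)$ and
\begin{equation}\label{eq-main}
\norm{u_\ell}_{W^k(\h,(\ell+k)\Phi)}\leq C\norm{g}_{W^k_{0,1}(\h,\ell\Phi)}.
\end{equation}
In particular, if $g\in W^{2k}_{0,1}(\h,\ell\Phi)$, then
\begin{equation}\label{eq-cs}
\norm{u_\ell}_{W^k(\h,(\ell+2k)\Phi)}\leq C\norm{g}_{W^{2k}_{0,1}(\h,\ell\Phi)}.
\end{equation}
\end{thm}

For integer $\ell$, the estimate \eqref{eq-cs} is the main theorem of \cite{cs} (Theorem~2.1 there). It follows from \eqref{eq-main} because $\abs{w_2}<1$ on $\h$. The bound on the blowup in \cite[Corollary~2.2]{cs} improves in the same way, with the exponent $2\abs{\alpha}$ in place of $4\abs{\alpha}$:

\begin{cor}
If $g\in\mathcal{C}^\infty_{0,1}(\overline{\h})$ is $\dbar$-closed, then $u_0\in\mathcal{C}^\infty(\overline{\h}\setminus\{0\})$, and for every $\alpha$,
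\[
\int_\h\abs{w_2}^{2\abs{\alpha}}\abs{D^\alpha u_0}^2dV<\infty .
\]
\end{cor}
\begin{proof}
The integral is finite by \eqref{eq-main} with $\ell=0$ and $k=\abs{\alpha}$. Near a point of $\overline{\h}\setminus\{0\}$, the domain is Lipschitz and $\abs{w_2}$ is bounded away from zero, so the Sobolev embedding theorem gives the smoothness.
\end{proof}

\section{H\"ormander's estimate}\label{sec-l2}
The proof relies on the existence theorem which is already needed to define $u_\ell$ (see \cite[Theorem~4.4.2]{hor}):

\begin{result}\label{res-hor}
Let $\psi$ be plurisubharmonic on a pseudoconvex open set $\Omega\subset\cx^n$, and let $g$ be a $\dbar$-closed $(0,1)$-form with $\int_\Omega\abs{g}^2e^{-\psi}dV<\infty$. Then $\dbar u=g$ has a solution with
\[
\int_\Omega\abs{u}^2e^{-\psi}(1+\abs{w}^2)^{-2}dV\leq\int_\Omega\abs{g}^2e^{-\psi}dV.
\]
\end{result}

From now on $\ell$ is fixed. We abbreviate $L^2(\h,\ell\Phi)$ and $L^2_{0,1}(\h,\ell\Phi)$ to $L^2$ and $L^2_{0,1}$, and write $\norm{\cdot}$ for their norms. Let $\N$ be the orthogonal complement in $L^2$ of the subspace of holomorphic functions.

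The function $\ell\Phi$ is pluriharmonic on $\h$, and $1+\abs{w}^2<3$ there. By Result~\ref{res-hor}, each $\dbar$-closed $g\in L^2_{0,1}$ has a solution of norm at most $3\norm{g}$. Solutions differ by holomorphic functions, so exactly one of them lies in $\N$, and it is the one of least norm. Consequently
\begin{equation}\label{eq-basic}
\norm{f}\leq3\norm{\dbar f}\qquad\text{whenever $f\in\N$ and $\dbar f\in L^2_{0,1}$.}
\end{equation}

\section{Rotation and division}
\subsection{Angular derivatives}
For $j=1,2$, let $T_j=w_j\partial_j-\overline{w}_j\dbar_j$.

\begin{lem}\label{lem-rot}
If $f\in\N$ and $\dbar(T_jf)\in L^2_{0,1}$, then $T_jf\in\N$.
\end{lem}
\begin{proof}
Let $R_t$ denote pullback by the rotation of $\h$ which multiplies $w_j$ by $e^{it}$. It is unitary on $L^2$ and on $L^2_{0,1}$, and it commutes with $\dbar$, so it preserves $\N$. By the chain rule, $\frac{d}{dt}R_tf=iR_tT_jf$ as distributions. Hence, for $t>0$,
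\[
f_t:=\frac{R_tf-f}{it}\in\N\qquad\text{and}\qquad \dbar f_t=\frac1t\int_0^tR_s\,\dbar(T_jf)\,ds .
\]
By \eqref{eq-basic}, $\norm{f_t}\leq3\norm{\dbar(T_jf)}$, so $f_t$ has a weak limit in $\N$ along some sequence $t\to0$. Since $f_t\to T_jf$ as distributions, this limit is $T_jf$.
\end{proof}

\subsection{Division by $w_1/w_2$}
Let $q=w_1/w_2$, so that $\abs{q}<1$ on $\h$.

\begin{lem}\label{lem-div}
Let $a\geq0$ be an integer, and let $v$ be a distribution on $\h$ with $q^av\in L^2$ and $\dbar v\in L^2_{0,1}$. Then $v\in L^2$, and
\[
\norm{v}\leq\sqrt{a+1}\left(\norm{q^av}+6\norm{\dbar v}\right).
\]
\end{lem}
\begin{proof}
Solve $\dbar f=\dbar v$ with $\norm{f}\leq3\norm{\dbar v}$. Then $h=v-f$ is holomorphic. For fixed $w_2$, write its Taylor series on the disc $\abs{w_1}<\abs{w_2}$ as $h=\sum_{n\geq0}c_nq^n$. In polar coordinates we find, for every integer $m\geq0$,
\[
\int_{\abs{w_1}<\abs{w_2}}\abs{q^mh}^2dV(w_1)=\pi\abs{w_2}^2\sum_{n\geq0}\frac{\abs{c_n}^2}{n+m+1}.
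\]
Since $\frac{1}{n+1}\leq\frac{a+1}{n+a+1}$, the value for $m=0$ is at most $a+1$ times the value for $m=a$. Multiplying by $\abs{w_2}^{2\ell}$ and integrating in $w_2$, we get
\[
\norm{h}\leq\sqrt{a+1}\,\norm{q^ah}\leq\sqrt{a+1}\left(\norm{q^av}+\norm{f}\right).
\]
As $v=h+f$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}
Write $u=u_\ell$ and $\norm{g}_k=\norm{g}_{W^k_{0,1}(\h,\ell\Phi)}$. Constants $C$ are independent of $g$ and $\ell$. Since $\abs{w_2}<1$, it suffices to prove that
\begin{equation}\label{eq-goal}
\big\Vert w_2^{\abs{\alpha}}D^\alpha u\big\Vert\leq C\norm{g}_k\qquad\text{for }\abs{\alpha}\leq k.
\end{equation}
If $D^\alpha$ contains a factor $\dbar_j$, then $D^\alpha u$ is a derivative of $g_j$ of order less than $k$, and \eqref{eq-goal} is immediate. So let $D^\alpha=\partial_1^a\partial_2^b$ with $a+b\leq k$. Because $\h$ is bounded, every differential operator $L$ of order at most $k$ with polynomial coefficients satisfies
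\begin{equation}\label{eq-poly}
\norm{Lg_j}\leq C\norm{g}_k .
\end{equation}

We begin with the angular derivatives. Let $P$ be a polynomial in two variables of degree at most $k$. From $\dbar_mT_j=(T_j-\delta_{jm})\dbar_m$ we obtain
\[
\dbar\big(P(T_1,T_2)u\big)=P(T_1-1,T_2)g_1\,d\overline{w}_1+P(T_1,T_2-1)g_2\,d\overline{w}_2 ,
\]
and by \eqref{eq-poly} this form has norm at most $C\norm{g}_k$. Starting from $u\in\N$, we may therefore apply Lemma~\ref{lem-rot} repeatedly, and conclude that $T_1^rT_2^su\in\N$ whenever $r+s\leq k$. Thus $P(T_1,T_2)u\in\N$, and \eqref{eq-basic} gives
\begin{equation}\label{eq-ang}
\norm{P(T_1,T_2)u}\leq C\norm{g}_k .
\end{equation}

Now take $P(x,y)=\prod_{r=0}^{a-1}(x-r)\prod_{s=0}^{b-1}(y-s)$. The identity $(w_j\partial_j-n)\,w_j^n\partial_j^n=w_j^{n+1}\partial_j^{n+1}$ shows that
\[
w_1^aw_2^b\,\partial_1^a\partial_2^b=P(w_1\partial_1,w_2\partial_2)=P(T_1+\overline{w}_1\dbar_1,\;T_2+\overline{w}_2\dbar_2).
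\]
The four operators $T_1,T_2,\overline{w}_1\dbar_1,\overline{w}_2\dbar_2$ commute. On expanding the right side, we get $P(T_1,T_2)$ together with terms in which a factor $\overline{w}_j\dbar_j$ can be made to act first. Hence
\[
w_1^aw_2^b\,D^\alpha u=P(T_1,T_2)u+L_1g_1+L_2g_2,
\]
with operators $L_1,L_2$ as in \eqref{eq-poly}. By \eqref{eq-poly} and \eqref{eq-ang}, this function has norm at most $C\norm{g}_k$.

Finally, let $v=w_2^{a+b}D^\alpha u$. Then
\[
q^av=w_1^aw_2^b\,D^\alpha u\qquad\text{and}\qquad\dbar_jv=w_2^{a+b}D^\alpha g_j\quad(j=1,2)
\]
all have norm at most $C\norm{g}_k$. Lemma~\ref{lem-div} gives $\norm{v}\leq C\norm{g}_k$, which is \eqref{eq-goal}. The theorem is proved. \qed

\bigskip
\noindent{\bf Remarks:} For integers $\ell$ and $k\geq1$, the index $\ell+k$ in \eqref{eq-main} cannot be lowered to $\ell+k-1$. This is seen from a variant of the example $1/w_2$ used in \cite{cs}. The monomial $h=q^kw_2^{-\ell-1}$ lies in $L^2$. Choose a real $\chi\in\mathcal{C}^\infty_0(\h)$, depending only on $\abs{w_1}$ and $\abs{w_2}$, such that $u=(1-\chi)h$ is orthogonal to $h$. If $F\in L^2$ is holomorphic, the mean of $F\overline{h}$ over the rotations of the two variables is $c\abs{h}^2$, where $c$ is the coefficient of $h$ in the Laurent series of $F$. So $u\in\N$, and $u$ is the canonical solution for the smooth, compactly supported form $g=-h\,\dbar\chi$. Near the origin, however,
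\[
\abs{w_2}^{2(\ell+k-1)}\abs{\partial_1^ku}^2=(k!)^2\abs{w_2}^{-4},
\]
which is not integrable there.

Nor can a derivative be gained, whatever power of $\abs{w_2}$ is used as the weight. This follows from an example of Kerzman's type (cf.~\cite{pz}). Let $\varphi=w_2^M(1-w_2)^{k-1/2}$, where $M\geq k+\abs{\ell}$ is an integer. Then $g=\varphi\,d\overline{w}_1$ is $\dbar$-closed and lies in $W^k_{0,1}(\h,\ell\Phi)$. Integration over circles in $w_1$ shows that its canonical solution is $\overline{w}_1\varphi$, and $\partial_2^{k+1}(\overline{w}_1\varphi)$ is not square integrable near $w_2=1$.

\begin{thebibliography}{99}

\bibitem{barrett} D.~E. Barrett, \emph{Regularity of the Bergman projection on domains with transverse symmetries}, Math. Ann. \textbf{258} (1982), 441--446.

\bibitem{boas} H.~P. Boas, \emph{Holomorphic reproducing kernels in Reinhardt domains}, Pacific J. Math. \textbf{112} (1984), 273--292.

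\bibitem{bcs} H.~P. Boas, S.-C. Chen and E.~J. Straube, \emph{Exact regularity of the Bergman and Szeg\H{o} projections on domains with partially transverse symmetries}, Manuscripta Math. \textbf{62} (1988), 467--475.

\bibitem{csprod} D. Chakrabarti and M.-C. Shaw, \emph{The Cauchy--Riemann equations on product domains}, Math. Ann. \textbf{349} (2011), 977--998.

\bibitem{cs} D. Chakrabarti and M.-C. Shaw, \emph{Sobolev regularity of the $\dbar$-equation on the Hartogs triangle}, Math. Ann. \textbf{356} (2013), 241--258; arXiv:1109.2967.

\bibitem{cc} J. Chaumat and A.-M. Chollet, \emph{R\'egularit\'e h\"old\'erienne de l'op\'erateur $\dbar$ sur le triangle de Hartogs}, Ann. Inst. Fourier (Grenoble) \textbf{41} (1991), 867--882.

\bibitem{chen} L. Chen, \emph{Weighted Sobolev regularity of the Bergman projection on the Hartogs triangle}, arXiv:1502.04282.

\bibitem{hor} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, Amsterdam, 1990.

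\bibitem{kn} T.~V. Khanh and T. Nguyen, \emph{$L^p$ estimates for the $\dbar$-problem on rational Hartogs triangles}, arXiv:2607.26907.

\bibitem{mm} L. Ma and J. Michel, \emph{$\mathcal{C}^{k+\alpha}$-estimates for the $\dbar$-equation on the Hartogs triangle}, Math. Ann. \textbf{294} (1992), 661--675.

\bibitem{pz} Y. Pan and Y. Zhang, \emph{Optimal Sobolev regularity of $\dbar$ on the Hartogs triangle}, arXiv:2210.02619.

\bibitem{straube} E.~J. Straube, \emph{Exact regularity of Bergman, Szeg\H{o} and Sobolev space projections in non-pseudoconvex domains}, Math. Z. \textbf{192} (1986), 117--128.

\bibitem{yz} Y. Yuan and Y. Zhang, \emph{Weighted Sobolev estimates of $\dbar$ on domains covered by polydiscs}, as cited in \cite{pz}.

\bibitem{zhang} Y. Zhang, \emph{Sobolev regularity of the canonical solutions to $\dbar$ on product domains}, arXiv:2211.09667.

\end{thebibliography}
\end{document}
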